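# A short proof that $N_{\lambda,\lambda,\lambda}>0$ for every partition of even size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Orelowitz and Yong answered a question of Hahn by showing that the Newell–Littlewood number $N_{\lambda,\lambda,\lambda}$ is positive exactly when $|\lambda|$ is even. We give a short proof that uses no tableaux. Its only computation is $s_1^2=s_2+s_{11}$. The theorem was also phrased as a statement about detection by $\otimes^3$, and that phrasing can fail in small rank. In an independent supplement we determine exactly when it holds.

## 1. Introduction

Let $c^\lambda_{\mu\nu}$ be the coefficient of the Schur function $s_\lambda$ in $s_\mu s_\nu$. The Newell–Littlewood numbers are
$$N_{\mu,\nu,\lambda}=\sum_{\alpha,\beta,\gamma}c^\mu_{\alpha\beta}\,c^\nu_{\alpha\gamma}\,c^\lambda_{\beta\gamma}.$$

Let $G$ be $\mathrm{SO}_{2n+1}$, $\mathrm{Sp}_{2n}$ or $\mathrm{SO}_{2n}$ over $\mathbb C$, with natural module $W$. Let $\lambda$ be a partition with $\ell(\lambda)\le n$ nonzero parts. For $\mathrm{SO}_{2n}$ we assume $n\ge2$ and, as in [H, GOY], that $\lambda_n=0$.

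Let $V=\mathbb S_{[\lambda]}(W)$ be the irreducible module of highest weight $\lambda$. Following Hahn, we say that $\otimes^3$ *detects* $V$ if $G$ stabilizes a line in $V^{\otimes3}$. Since $G$ is semisimple, this is equivalent to $V$ having a nonzero invariant trilinear form.

**Theorem A** (Gao–Orelowitz–Yong [GOY, Theorem 4.1 and Claim 4.3]).

1. *If $|\lambda|$ is even, then $c^\lambda_{\mu\mu}>0$ for some partition $\mu$.*
2. *$N_{\lambda,\lambda,\lambda}>0$ if and only if $|\lambda|$ is even.*
3. *If $|\lambda|$ is even and $n\ge2\ell(\lambda)$, then $\otimes^3$ detects $\mathbb S_{[\lambda]}(W)$.*

### Earlier proofs

Hahn [H] observed that even size is necessary in (2), and proved positivity for several infinite families.

Gao, Orelowitz and Yong proved (1) by constructing a Littlewood–Richardson tableau for each $\lambda$. Their tableau has three kinds of rows and a set of "extraordinary" boxes. They check semistandardness, content and the ballot condition by cases.

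Statement (2) also follows from Min's much harder saturation theorem [Min], because $N_{2\lambda,2\lambda,2\lambda}\ge(c^{2\lambda}_{\lambda\lambda})^3=1$. The tableau argument is the simplest earlier proof I know of.

### What is new

Section 2 proves Theorem A without the Littlewood–Richardson rule and without the case analysis. The partitions that occur in the square of a Schur function are closed under addition and conjugation. These two operations generate every partition of even size from the dominoes $(2)$ and $(1,1)$.

Both closure properties are classical. Closure under addition is the semigroup property; see [Z], which credits a general proof to Brion and Knop. We include its proof. The conjugate form appears, for example, in [Gu]. Luo and Sellke [LS] used horizontal and vertical sums in a similar spirit for Kronecker coefficients. The new observation is that these properties alone give the theorem.

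### The rank condition

Theorem 4.1 of [GOY] states (3) without the condition $n\ge2\ell(\lambda)$. It is deduced from (2) through [H, Proposition 3.1], whose proof applies the Newell–Littlewood tensor product formula without a stable range hypothesis. (Statements and numbering refer to the arXiv versions of these papers.)

Some condition is needed. For $G=\mathrm{Sp}_4$ and $\lambda=(1,1)$, the module $V$ is the vector representation of $\mathrm{SO}_5$. The irreducible summands of $V\otimes V$ have dimensions $1$, $10$ and $14$. So $V$ is not detected, although $N_{\lambda,\lambda,\lambda}=1$.

Thus Theorem A is what the original argument establishes, and **Section 2 alone replaces that argument**. To cover the unrestricted statement too, Section 3 proves it in every case in which it is true. To my knowledge this result is new.

**Theorem B.** *Let $|\lambda|$ be even. If $G$ is orthogonal, then $\otimes^3$ detects $\mathbb S_{[\lambda]}(W)$. If $G=\mathrm{Sp}_{2n}$, then $\otimes^3$ detects $\mathbb S_{[\lambda]}(W)$ if and only if no odd number occurs more than $2n/3$ times as a part of $\lambda$.*

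## 2. Proof of Theorem A

Write $\alpha'$ for the conjugate of $\alpha$, and $\alpha+\beta$ for the componentwise sum. The columns of $\alpha+\beta$ are those of $\alpha$ together with those of $\beta$. Hence the rows of
$$\alpha\cup\beta:=(\alpha'+\beta')'$$
are those of $\alpha$ together with those of $\beta$.

Call $\lambda$ *good* if $c^\lambda_{\mu\mu}>0$ for some $\mu$. The empty partition is good.

**Lemma 1.** *If $\alpha$ and $\beta$ are good, then so are $\alpha'$, $\alpha+\beta$ and $\alpha\cup\beta$.*

*Proof.* The map $s_\lambda\mapsto s_{\lambda'}$ is a ring automorphism [Mac, I.(3.8)], so $\alpha'$ is good.

For the sum, take $r$ large and let $\mathrm{GL}_r$ act by right translation on the ring $R$ of polynomial functions on $r\times r$ matrices. We use the standard model of the irreducible module $V_\mu$ with character $s_\mu$ [F, §§8.1–8.3]. It is the span in $R$ of the products $D_1D_2\cdots D_{\mu_1}$, where $D_j$ is a maximal minor of the first $\mu'_j$ rows. In particular, $V_\mu V_\nu\subseteq V_{\mu+\nu}$.

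Choose highest weight vectors $f\in V_\mu\otimes V_\mu$ and $g\in V_\nu\otimes V_\nu$ of weights $\alpha$ and $\beta$. Their product in the polynomial ring $R\otimes R$ is nonzero. It is therefore a highest weight vector of weight $\alpha+\beta$ in $V_{\mu+\nu}\otimes V_{\mu+\nu}$. So $\alpha+\beta$ is good.

The assertion about $\alpha\cup\beta$ follows from the other two. ∎

**Proof of (1).** Since $s_1^2=s_2+s_{11}$, the partitions $(2)$ and $(1,1)$ are good. Hence so is
$$(a,b)=b\cdot(1,1)+\tfrac{a-b}{2}\cdot(2)$$
whenever $a\ge b\ge0$ have the same parity.

If $|\lambda|$ is even, then $\lambda$ has an even number of odd parts. Pair the odd parts with each other, and pair each even part with $0$. This writes $\lambda$ as a union of such partitions $(a,b)$, so $\lambda$ is good. ∎

**Proof of (2) and (3).** These follow as in [H, GOY]. If $|\lambda|$ is even, then $N_{\lambda,\lambda,\lambda}\ge(c^\lambda_{\mu\mu})^3>0$. Conversely, a nonzero term of $N_{\lambda,\lambda,\lambda}$ has
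$$|\alpha|+|\beta|=|\alpha|+|\gamma|=|\beta|+|\gamma|=|\lambda|,$$
so $|\lambda|=2|\alpha|$.

For $n\ge2\ell(\lambda)$, the Newell–Littlewood formula says that $N_{\lambda,\lambda,\lambda}$ is the multiplicity of $V$ in $V\otimes V$ [KT, Corollary 2.5.3]. Since $V$ is self-dual, this multiplicity equals $\dim(V^{\otimes3})^G$. ∎

This completes the proof of Theorem A.

*Remark.* Following $\mu$ through the proof gives an explicit rule. Split the parts of $\lambda$, with zeros added at will, into pairs of equal parity. The averages of the pairs are then the parts of a partition $\mu$ with $c^\lambda_{\mu\mu}>0$. For example, $(7,4,3,2)=(7,3)\cup(4,2)$ gives $\mu=(5,3)$.

## 3. Supplement: detection in every rank

We prove Theorem B by applying sums and unions directly to invariant forms. This section and Section 2 are logically independent.

Write $(\ ,\ )$ for the form on $W$. For vectors $x_1,x_2,\dots$ in an isotropic subspace, put
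$$v_\lambda(x)=\bigotimes_{j=1}^{\lambda_1}\bigl(x_1\wedge\dots\wedge x_{\lambda'_j}\bigr)\in E_\lambda:=\bigotimes_{j=1}^{\lambda_1}\Lambda^{\lambda'_j}W.$$
This vector is zero unless $x_1,\dots,x_{\ell(\lambda)}$ are independent. By Witt's theorem, $G$ is transitive on such independent sequences; for $\mathrm{SO}_{2n}$ this uses $\ell(\lambda)<n$. The standard sequence gives a highest weight vector of weight $\lambda$. So the vectors $v_\lambda(x)$ span a copy of $V$.

### 3.1. A Pfaffian

A *triple* $L$ is an orthogonal or symplectic space together with three isotropic subspaces $L_1,L_2,L_3$.

Take three copies of the diagram of $\lambda$, indexed by $s\in\mathbb Z/3$. Write $(s,j)$ for column $j$ of copy $s$. Make two choices:

- Choose vectors $x^s_i\in L_s$. Put $x_b=x^s_i$ for every box $b$ in row $i$ of copy $s$.
- Choose a square matrix $\theta$ indexed by the columns $(s,j)$. It must be symmetric if the space is symplectic, and skew-symmetric if the space is orthogonal.

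Then the matrix
$$M_{bc}=\theta_{\mathrm{col}(b),\mathrm{col}(c)}\cdot(x_b,x_c),$$
indexed by the $3|\lambda|$ boxes, is skew-symmetric. Say that $\lambda$ *fits* $L$ if $M$ is nonsingular for some such choices. The empty partition fits every triple.

**Lemma 2.**

(a) *If $\lambda$ fits a triple in $W$, then $\otimes^3$ detects $V$.*

(b) *If $\alpha$ and $\beta$ fit $L$, then so does $\alpha+\beta$.*

(c) *If $\alpha$ fits $L$ and $\beta$ fits a triple $K$ of the same type, then $\alpha\cup\beta$ fits the orthogonal sum $L\oplus K$.*

*Proof.* (a) Fix $\theta$ and let all the $x_b$ vary independently in $W$. The Pfaffian of $M$ is $G$-invariant and linear in each $x_b$. It vanishes when two boxes of one column carry the same vector, since $M$ then has two equal rows. So it defines an invariant trilinear form on $E_\lambda$. For suitable $\theta$, this form is nonzero at some $(v_\lambda(x^1),v_\lambda(x^2),v_\lambda(x^3))$ by hypothesis.

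(b) Keep the matrices $\theta$ chosen for $\alpha$ and $\beta$, and put $\theta=0$ between columns of $\alpha$ and columns of $\beta$. Then $M=M_\alpha\oplus M_\beta$. Both determinants are nonzero polynomials in the vectors $x^s_i\in L_s$, and hence so is their product.

(c) Give each row the vector chosen for it in $\alpha$ or $\beta$. By orthogonality, $M=M_\alpha\oplus M_\beta$. Both determinants are nonzero polynomials in $\theta$, and hence so is their product. ∎

### 3.2. Small shapes

Let $P$ be a symplectic plane with form $[\ ,\ ]$. Choose $p_1,p_2\in P$ with $[p_1,p_2]=1$, and put $p_3=-p_1-p_2$. Then $[p_s,p_{s+1}]=1$ for all $s$. We use the following triples.

- $T_n$ is the symplectic space $\mathbb C^n\otimes P$ with $L_s=\mathbb C^n\otimes p_s$, where $\mathbb C^n$ carries the dot product. Note that $T_n\oplus T_m=T_{n+m}$.
- $Q_4$ is the orthogonal space $P\otimes P$ with $L_s=P\otimes p_s$.
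- $Q_3$ is the orthogonal space $\mathbb C^3$ with three distinct isotropic lines. No two of them are orthogonal, since $\mathbb C^3$ has no isotropic plane.

**Lemma 3.** *The partition $(2)$ fits $T_1$, $Q_3$ and $Q_4$. The partition $(1,1)$ fits $Q_4$ and $T_3$. Also, $(2,1,1)$ fits $T_3$, and $(3,1)$ fits $T_2$.*

*Proof.* To *link* two columns is to make $\theta$ nonzero on that pair. All other entries of $\theta$ are zero.

*The shape $(2)$.* Choose $x^1_1,x^2_1,x^3_1$ pairwise nonorthogonal; in $Q_4$, take $x^s_1=p_s\otimes p_s$. Link $(s,2)$ to $(s+1,1)$. Each row and column of $M$ has exactly one nonzero entry.

*The shape $(1,1)$ in $Q_4$.* Take $x^s_i=p_i\otimes p_s$ and $\theta_{(s,1),(t,1)}=[p_s,p_t]$. Then $M$ is the nonsingular matrix
$$\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}\otimes\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

*The shape $(1,1)$ in $T_3$.* Take $x^s_i=e_{s+i}\otimes p_s$, where $e_1,e_2,e_3$ is the standard basis, with indices modulo $3$. Link the three columns to each other. Each $e_r$ occurs in exactly two boxes, which lie in different copies. So each row and column of $M$ has exactly one nonzero entry.

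*The shape $(2,1,1)$.* Use the same formula for $x^s_i$ and the same links, and also link $(s,2)$ to $(s+1,1)$. The row of $M$ indexed by the box of $(s,2)$ has just one nonzero entry, at the bottom box of $(s+1,1)$. Expanding the Pfaffian along these three rows leaves the previous case.

*The shape $(3,1)$.* Take pairwise independent $h_1,h_2,h_3\in\mathbb C^2$ and put $x^s_i=h_{s+i}\otimes p_s$, with indices modulo $3$. Link $(s,1)$ to $(s+1,2)$ and to $(s+2,3)$. Then $M$ is a direct sum of three blocks
$$\begin{pmatrix}0&B\\-B^{T}&0\end{pmatrix}.$$
Up to nonzero column factors, each $B$ is the matrix of dot products between two bases of $\mathbb C^2$. So it is nonsingular. ∎

### 3.3. Orthogonal groups

By Lemmas 2(b) and 3, every partition $(a,b)$ with $a\equiv b\pmod2$ fits $Q_4$, and every partition $(2a)$ fits $Q_3$.

Group the nonzero parts of $\lambda$ into pairs of equal parity, leaving at most one even part over. By Lemma 2(c), $\lambda$ fits a triple in an orthogonal space of dimension at most $2\ell(\lambda)+1\le\dim W$. This space embeds isometrically in $W$, so Lemma 2(a) applies.

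### 3.4. Symplectic groups: sufficiency

Here we keep zero parts, and say that a partition with $n$ entries *fits* if it fits $T_n$. By Lemmas 2 and 3, every partition with all entries even fits. So do $31$, $110$ and $211$, where we omit commas. Hence so do
$$\begin{aligned}
331111&=(211\cup211)+(110\cup000),\\
333311&=(211\cup222)+(110\cup110),\\
533331&=(31\cup2222)+(211\cup110).
\end{aligned}$$
Adding partitions with even entries to these, we see that each of the following kinds of partition fits:

1. one even entry;
2. two distinct odd entries;
3. two equal odd entries and one even entry;
4. four copies of an odd number $a$, and two odd entries different from $a$.

Suppose that no odd number occurs more than $2n/3$ times in $\lambda$. By Lemma 2, it suffices to split the $n$ entries of $\lambda$ into groups of these kinds.

Let there be $2k$ odd entries and $e$ even entries. We may assume $k>0$. Let $a$ be a most frequent odd entry, occurring $m$ times.

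If $m\le k$, list the odd entries in weakly decreasing order and pair the $i$th with the $(i+k)$th. These pairs are of kind 2.

If $m>k$, pair each of the $r=2k-m$ other odd entries with a copy of $a$. This leaves $d=(m-r)/2$ pairs $(a,a)$. The hypothesis $3m\le2(m+r+e)$ gives $d\le e+\lfloor r/2\rfloor$. So each leftover pair can be joined either to an even entry (kind 3) or to two of the $r$ pairs (kind 4), with nothing used twice. The unused pairs are of kind 2.

In both cases, the remaining even entries are groups of kind 1.

### 3.5. Symplectic groups: necessity

Suppose that $\lambda_{q+1}=\dots=\lambda_{q+m}=a$, with $a$ odd and $m>2n/3$. Let $F$ be an invariant trilinear form on $V$. It suffices to show that
$$F\bigl(v_\lambda(x^1),v_\lambda(x^2),v_\lambda(x^3)\bigr)=0\tag{$*$}$$
whenever each $x^s$ is a basis of a Lagrangian subspace $L_s$. By density, we may assume that the $L_s$ are pairwise transverse.

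Then $L_3$ is the graph of an isomorphism $\varphi:L_1\to L_2$, and $(y,\varphi z)$ is a nondegenerate symmetric form on $L_1$. An orthonormal basis for this form identifies the triple with $T_n$. So we may take $x^s_i=h^s_i\otimes p_s$, where each $h^s$ is a basis of $\mathbb C^n$.

The left side of $(*)$ is polynomial in the $h^s_i$, so it suffices to treat real bases. The Gram–Schmidt process only rescales $v_\lambda(x^s)$, so we may take these bases to be orthonormal.

The three subspaces $\langle h^s_{q+1},\dots,h^s_{q+m}\rangle$ of $\mathbb R^n$ have total codimension $3(n-m)<n$. They therefore share a vector $u\ne0$. Let $\sigma$ be the reflection in $u^\perp$. Then $\sigma\otimes1\in G$ fixes $x^s_1\wedge\dots\wedge x^s_c$ for $c\le q$ and negates it for $c\ge q+m$.

Exactly $a$ columns of $\lambda$ have length at least $q+m$, and the others have length at most $q$. Since $a$ is odd, $\sigma\otimes1$ negates all three arguments of $F$. Invariance now gives $(*)$. This completes the proof of Theorem B. ∎
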